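# Tensor estimation with structured priors at arbitrary widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a rank-one symmetric tensor of any order in Gaussian noise, when the spike is produced by a random neural network of fixed depth. We prove a non-asymptotic variational formula for the mutual information. Its error is at most the square root of the *smallest* width of the network, times a power of the logarithm of the total signal-to-noise ratio, as soon as that width exceeds such a power. No relation between the widths is required, and unbounded or discontinuous activations such as ReLU and sign are allowed. The square root cannot be improved. We deduce bounds on the minimum mean square error, prove a conjecture of Luneau and Macris on vanishing signal-to-latent dimension ratio, and solve the opposite regime of a latent space of sublinear dimension.

## I. Introduction

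A generative model describes a signal $X\in\mathbb R^n$ as the image of a latent vector under a neural network. Its appeal is that the latent dimension can be far smaller than $n$. When the weights are random, one can ask exactly how much information a noisy observation of $X^{\otimes r}$ carries.

Luneau and Macris [1] answered this question for $r=3$ and one layer. They assume a bounded latent prior, a bounded activation with two bounded derivatives, a fixed signal-to-noise ratio (SNR), and a latent dimension proportional to $n$. The matrix case is treated in [2], and spikes with independent entries in [6], [7]. For a direct noisy observation of the network output, the formula is known for one layer [3], for two layers [4], and for any depth [5]. The last result needs proportional widths and bounded activations with $2^k$ bounded derivatives at layer $k$. General finite-rank tensor models are solved in [8], [9] for priors whose linear-channel free energy has a differentiable limit, under a concentration hypothesis; see also [10, App. B]. These formulas have an error $o(n)$. If one layer has width $m\ll n/\log n$, this does not even identify the order of the mutual information.

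We prove a formula whose error is $\sqrt m$ up to logarithms, for every fixed order and depth, and uniformly in all the other widths. The SNR may vanish, or grow like $\exp(m^c)$. In the setting of [1], the result removes the boundedness and differentiability hypotheses and gives the rate $n^{-1/2}$, which is optimal up to logarithms.

The proof builds on several earlier ideas. Adding one measurement at a time and using a conditional central limit theorem is due to Reeves and Pfister [11]. Decorrelating a posterior with extra observations goes back to [12]; we use the Gaussian form [13], with a kernel of the mixed $p$-spin type [14]. Our interpolation is related to the adaptive method [7] and to the Hamilton–Jacobi viewpoint [15], used layer by layer as in [5]. The new point is that all estimates are relative to the posterior variance, however small it is.

Section II states the results. Section III proves the formula, Section IV treats the minimum mean square error (MMSE), and Section V treats degenerate width ratios. Three lemmas and the sharpness statements are proved in the appendices.

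## II. Mutual information and MMSE at arbitrary widths

Fix $L\ge1$ and $r\ge2$. Let $X^0\in\mathbb R^{n_0}$ have i.i.d. entries distributed as $S$. Let $W^k\in\mathbb R^{n_k\times n_{k-1}}$ be known independent standard Gaussian matrices, and set
$$X^k=\varphi_k\big(W^kX^{k-1}/\sqrt{n_{k-1}}\big),\qquad 1\le k\le L. \tag{1}$$
With $X=X^L$, $n=n_L$ and independent standard Gaussian noise, we observe
$$Y_{i_1\dots i_r}=\sqrt{\lambda/n^{r-1}}\;X_{i_1}\cdots X_{i_r}+Z_{i_1\dots i_r},\qquad i_1\le\dots\le i_r. \tag{2}$$

### A. Main results

Let $U,V,Z$ be independent standard Gaussians. Put $\rho_0=\mathbb ES^2$ and $\rho_k=\mathbb E\varphi_k(\sqrt{\rho_{k-1}}U)^2$, and assume these are positive. Define
$$I_0(h)=I(S;\sqrt hS+Z),\qquad I_k(h,\epsilon)=I\big(U;\sqrt h\,\varphi_k(\sqrt{\rho_{k-1}-\epsilon}\,V+\sqrt\epsilon\,U)+Z\,\big|\,V\big).$$
For $\epsilon_k\in[0,\rho_k]$, $0\le k\le L$, let
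$$R_0=\sup_{h\ge0}\{I_0(h)-h\epsilon_0/2\},\qquad R_k=\sup_{h\ge0}\{I_k(h,\epsilon_{k-1})-h\epsilon_k/2\},$$
$$\mathcal I(\lambda)=\min_{\epsilon_0,\dots,\epsilon_L}\Big\{\sum_{k=0}^Ln_kR_k+\frac{\lambda n}{2\,r!}\big(\rho_L^r-(\rho_L-\epsilon_L)^r\big)\Big\}. \tag{3}$$
Throughout, $m=\min_kn_k$ and $N=3+\lambda n$.

**Theorem 1 (Mutual information).** *Suppose that, for some $K\ge1$:*

*(H1) $\mathbb E\exp(|S|^{1/K})<\infty$.*

*(H2) Each $\varphi_k$ is measurable and, for all $T\ge1$ and $|t|\le1$,*
$$\sup_{|x|\le T}|\varphi_k(x)|\le KT^K,\qquad\int_{-T}^T(\varphi_k(x+t)-\varphi_k(x))^2dx\le KT^K|t|^{1/K}.$$
*There is a constant $C$, depending only on $r$, the law of $S$ and the activations, such that for all $\lambda>0$ and all widths with $m\ge\log^CN$,*
$$\big|I(X;Y|W)-\mathcal I(\lambda)\big|\le\sqrt{m\wedge N}\,\log^CN. \tag{4}$$

Hypothesis (H2) covers ReLU, sign, and all piecewise polynomials with finitely many pieces. For $L=1$ and $r=3$, $\mathcal I/n$ is the expression of [1], as checked in Section III-E. The error in (4) is $o(m)$ whenever $m\to\infty$ and $\log N\le m^c$, for a small $c>0$.

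Next, let
$$\mathrm{MMSE}(\lambda)=\frac{r!}{n^r}\sum_{i_1\le\dots\le i_r}\mathbb E\operatorname{Var}(X_{i_1}\cdots X_{i_r}\mid Y,W).$$
Let $\mathcal E(\lambda)=\rho_L^r-(\rho_L-\epsilon_L)^r$, evaluated at any minimizer of (3).

**Theorem 2 (MMSE).** *In the setting of Theorem 1, with a larger $C$, for all $\eta\in(0,\frac12]$,*
$$\mathcal E((1+\eta)\lambda)-\frac{\sqrt m\log^CN}{\eta\lambda n}\le\mathrm{MMSE}(\lambda)\le\mathcal E((1-\eta)\lambda)+\frac{\sqrt m\log^CN}{\eta\lambda n}.$$

### B. Limiting regimes and sharpness

Write $\kappa_k(q)=\mathbb E\big[\mathbb E[\varphi_k(\sqrt qV+\sqrt{\rho_{k-1}-q}\,U)|V]^2\big]$.

**Corollary 1.** *Assume (H1) and (H2). Let $m\to\infty$, $n_k/m\to\alpha_k\in[1,\infty]$ and $\lambda n/m\to\lambda_*<\infty$. Then $I(X;Y|W)/m$ converges to (3) with $(n_k,\lambda n)$ replaced by $(\alpha_k,\lambda_*)$, where $\infty\cdot0=0$. In particular, let $L=1$. If $n/n_0\to0$ and $r=3$, the limit is*
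$$\min_{0\le q\le\rho_1}\Big\{I_1\big(\lambda_*q^2/2,\operatorname{Var}S\big)+\frac{\lambda_*}{12}(\rho_1-q)^2(\rho_1+2q)\Big\}. \tag{5}$$
*If $n/n_0\to\infty$, the limit is*
$$\min_{\epsilon_0}\Big\{R_0+\frac{\lambda_*}{2\,r!}\big(\rho_1^r-\kappa_1(\rho_0-\epsilon_0)^r\big)\Big\}. \tag{6}$$

Formula (5) was conjectured in [1, Sec. V] as an iterated limit. Here it holds along every joint limit.

**Theorem 3 (Sharpness).**

*(a) Assume (H1), (H2), $r\ge3$, $\mathbb ES=0$ and $\kappa_k(0)=0$ for all $k$. Fix the ratios $n_k/n$. Then $|I(X;Y|W)-\mathcal I(\lambda_n)|\ge c\sqrt n$ along some sequence $\lambda_n\to\lambda_c\in(0,\infty)$.*

*(b) For $L=1$, $S\sim\mathcal N(0,1)$, $\varphi_1(x)=x_+$, $n=2n_0$ and $\lambda\ge1$,*
$$\mathcal I(\lambda)-I(X;Y|W)\ge c\sqrt m\log\lambda-Cm.$$

Thus the power of $m$ in (4) is optimal, and an error $o(m)$ cannot hold in general once $\log N\gg\sqrt m$. We do not determine the best power of the logarithm.

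### C. Key ideas in the proof

We analyse one layer with an arbitrary input on the unit sphere. A weak extra observation with a logarithmic kernel makes the distance between two posterior samples concentrate *multiplicatively*. One more neuron then carries an amount of information given by the posterior variance, up to a small relative error. This yields the upper bound.

For the lower bound we minimize, at each interpolation time, over the interpolation slope and over subsets of the prior. Minimality supplies the concentration that we need, so none is assumed of the input. The tensor observation is handled as one more layer, of infinite width.

## III. Proof of the variational formula

### A. Two tools

For a Hilbert-space-valued function $x$ of a random variable $\theta$, write $J(x)=I(\theta;x(\theta)+Z)$. Observe $\sqrt t\,x$ and $\sqrt{1-t}\,\tilde x$ in independent noises, and let $\theta'$ be a posterior sample. The I-MMSE relation [16] gives
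$$J(x)-J(\tilde x)=\frac14\int_0^1\mathbb E\big[|x(\theta)-x(\theta')|^2-|\tilde x(\theta)-\tilde x(\theta')|^2\big]dt. \tag{7}$$
So $J$ is monotone in the pairwise distances, as is known from [17], and
$$|J(x)-J(\tilde x)|\le\|x-\tilde x\|_{L^2}\big(\|x\|_{L^2}+\|\tilde x\|_{L^2}\big). \tag{8}$$
Also $h\mapsto J(\sqrt hx)$ is concave. Multiplying the SNR by $1+\gamma$ therefore multiplies $J$ by at most $1+\gamma$.

In Sections III-A to III-D and Appendices A to C, $\theta$ has law $P$ on a finite set $\Omega$, $\Lambda$ is a large integer, and $2\le\tau\le e^\Lambda$. The constants $C,c$ are absolute, and $\mathfrak n$ denotes any quantity that is $O(e^{-c\Lambda^2})$.

For an observation $Y$ with posterior $\mu$, let $\imath=\log(\mu(\theta)/P(\theta))$ and $j(\theta)=\mathbb E[\imath|\theta]$. Let $I_E$ be the mutual information under the prior $P(\cdot|E)$. Since $I_E=\mathbb E[j|E]-D(P_{Y|E}\|P_Y)$,
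$$\mathbb E[j|E]-\log\tfrac1{P(E)}\le I_E\le\mathbb E[j|E]. \tag{9}$$
For $\Theta\subset\Omega$ define
$$I^\tau(\Theta;Y)=\min_{\emptyset\ne E\subset\Theta}\Big\{I_E+\tau\log\tfrac1{P(E)}\Big\},$$
with $\min\emptyset=\infty$. By (9), $I^\tau(\Theta;Y)\ge\min_\Theta j$. The next lemma is a converse.

**Lemma 1.** *Let $Y$ consist of finitely many pieces that are independent given $\theta$. Suppose each piece is a Gaussian channel or has log-likelihood ratios bounded by $2\Lambda$. A Poisson number of i.i.d. pieces of the second kind is also allowed. Then*
$$\mathbb P\big(\theta\in\Theta,\ \imath<\tau^2\wedge I^\tau(\Theta;Y)-\Lambda^C\tau\big)=\mathfrak n.$$

### B. Interpolation for one layer

Let $u=u(\theta)$ be a unit vector. A *row* is a pair $(w,y)$, where $w$ is a fresh standard Gaussian vector and $y\sim p(\cdot|w\cdot u)$. Here $p$ is a density with respect to a probability measure. For the moment $n$ denotes the number of rows.

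Put $B(\epsilon)=nI(U;y|V)$, where $y\sim p(\cdot|\sqrt{1-\epsilon}\,V+\sqrt\epsilon\,U)$. We assume
$$e^{-\Lambda}\le p\le e^\Lambda,\qquad n\le e^\Lambda,\qquad B(\delta)\le1\quad\text{for }\delta=e^{-\Lambda}. \tag{10}$$

For a law $\mu$ on $\Omega$, let $\langle\cdot\rangle$ average over independent samples $\theta,\theta'$. Set
$$\bar u=\langle u\rangle,\qquad d=1-u\cdot u',\qquad\epsilon=\langle d\rangle=1-|\bar u|^2,\qquad z=d/\epsilon-1.$$
Let $\bar z(\theta)$ be the average of $z$ over $\theta'$. Then $|u-\bar u|^2=\epsilon(1+2\bar z)$.

Call $\Omega'\subset\Omega$ *regular* if the pairs in $\Omega'\times\Omega'$ with $|z|>\Lambda^{-4}$ have $\mu^{\otimes2}$-mass at most $e^{-\Lambda^2}$. The *defect* of $\mu$ is $\mathfrak d=0$ if $\epsilon<\delta$, and otherwise
$$\mathfrak d=1\wedge\Big(\langle z^2\rangle+\min_{\Omega'\text{ regular}}\mu(\Omega\setminus\Omega')\Big).$$

**Lemma 2.** *$B$ is continuous, nondecreasing and concave, with $B(0)=0$ and $\epsilon^2|B''(\epsilon)|\le\Lambda^C(B(\epsilon)+1)$. If $\theta\sim\mu$, one row satisfies*
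$$|nI(\theta;y|w)-B(\epsilon)|\le\Lambda^C(\mathfrak d\,B(\epsilon)+1).$$

The kernel
$$\Gamma=\log\frac{1+\delta}{d+\delta}=\sum_{i\ge1}\frac{(u\cdot u')^i}{i(1+\delta)^i}$$
is positive semidefinite. Write it as $F(\theta)\cdot F(\theta')$, where $|F|^2\le2\Lambda$. The *perturbation* is the observation $(s,\sqrt sF+Z)$, where $s$ has density proportional to $e^{s/\tau}$ on $[0,\Lambda^2\tau]$. It carries at most $\Lambda^3\tau$ nats.

**Lemma 3.** *For every prior and every concave nondecreasing $A:[0,1]\to[0,e^{3\Lambda}]$, the posterior given the perturbation satisfies*
$$\mathbb E[A(\epsilon)\mathfrak d]\le\Lambda^C\tau^{-1}\mathbb EA(\epsilon)+\mathfrak n.$$

Because the prior is arbitrary, Lemma 3 also holds in the presence of other conditionally independent observations.

Let $\Phi_E(t,h)$ be the information carried, under $P(\cdot|E)$, by a Poisson$(nt)$ number of rows, the channel $\sqrt hu+Z$, and the perturbation. Its $t$-derivative is $n$ times the conditional information in one more row. With $\gamma=\Lambda^C/\tau$, Lemmas 2 and 3 give
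$$\partial_h\Phi_E=\tfrac12\mathbb E\epsilon,\qquad|\partial_t\Phi_E-\mathbb EB(\epsilon)|\le\gamma\,\mathbb EB(\epsilon)+\Lambda^C. \tag{11}$$
Finally, let $B^\circ(b)=\max_{0\le\epsilon\le1}\{B(\epsilon)-b\epsilon\}$. Concavity and (10) give $B^\circ(e^\Lambda)\le1$.

### C. Upper bound

**Proposition 1.** *For all $b\ge0$, the information $I$ in $n$ rows satisfies*
$$I\le(1+\Lambda^C/\tau)\big(J(\sqrt{2b}\,u)+B^\circ(b)\big)+\Lambda^C\tau.$$

*Proof.* By (11), the derivative of $t\mapsto\Phi_\Omega(t,2(1+\gamma)(1-t)b)$ is at most $(1+\gamma)B^\circ(b)+\Lambda^C$. This gives the stated bound for $\Phi_\Omega(1,0)$. Information is concave and nondecreasing in the number of rows, so $\Phi_\Omega(1,0)\ge(1-n^{-1/2})I$. Since $I\le n\Lambda$, we have $n^{-1/2}I\le\sqrt{\Lambda I}\le I/\tau+\Lambda\tau$. ∎

### D. Matching lower bound

**Proposition 2.** *For all $\Theta\subset\Omega$,*
$$I^\tau(\Theta;n\text{ rows})\ge\tau^2\wedge\min_{0\le b\le e^\Lambda}\big\{I^\tau(\Theta;\sqrt{2b}\,u+Z)+B^\circ(b)\big\}-\Lambda^C\tau.$$

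*Proof.* Consider the Lipschitz function
$$M(t)=\min_{\emptyset\neq E\subset\Theta,\ 0\le b\le e^\Lambda}\Big\{\Phi_E(t,2(1-t)b)+(1-t)B^\circ(b)+\tau\log\tfrac1{P(E)}\Big\}.$$
The value $M(0)$ is at least the minimum in the statement. By Jensen's inequality in the number of rows, $M(1)\le I^\tau(\Theta;n\text{ rows})+\Lambda^3\tau$.

At a point $t\in(0,1)$ of differentiability, fix a minimizer $(E,b)$ and work under $P(\cdot|E)$. Then
$$M'(t)=\partial_t\Phi_E-b\,\mathbb E\epsilon-B^\circ(b)\ge-e^{3\Lambda}.$$
It suffices to prove that $M'(t)\ge-\Lambda^C\tau/(1-t)$ when $M(t)\le\tau^2$. Integrating the better of these two bounds for $M\wedge\tau^2$ then gives the result.

So assume $M(t)\le\tau^2$. Realize the linear channel as $hu$ plus a Brownian motion in $h$. Let $\mathcal F_a$ be generated by the rows, the perturbation, and this path up to $h=2(1-t)a$. A subscript $a$ refers to the posterior given $\mathcal F_a$, and $\epsilon=\epsilon_b$. Put
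$$A(x)=1+B^\circ(b)+bx,\qquad G(x)=B^\circ(b)+bx-B(x)\ge0.$$
Concavity in $h$ gives $(1-t)a\,\mathbb E\epsilon_a\le\tau^2$ for $a\le b$. Hence
$$\mathbb EA(\epsilon_a)\le\frac{2\tau^2}{1-t}\Big(1+\frac b{1\vee a}\Big),\qquad0\le a\le b. \tag{12}$$
By (11) and (12), it remains to show
$$\mathbb EG(\epsilon)\le\Lambda^C\tau/(1-t). \tag{13}$$

*Step 1: use of minimality.* Let
$$\phi(a)=\Phi_E(t,2(1-t)b)+(1-t)(B^\circ(b)-B^\circ(a))\le\tau^2.$$
For $E'\subset E$ and $a\le e^\Lambda$, minimality gives
$$\Phi_{E'}(t,2(1-t)a)+\tau\log\frac1{P(E'|E)}\ge\phi(a).$$
Remove the perturbation, at a cost of $\Lambda^3\tau$, and apply Lemma 1. Restoring it lowers $\imath$ by more than $\Lambda^2$ with probability at most $e^{-\Lambda^2}$, by Markov's inequality for a likelihood ratio.

Thus $\imath_a\ge\phi(a)-\Lambda^C\tau$ for all $a$ in the grid $\mathcal G=(b+\mathbb Z)\cap[0,e^\Lambda]$, outside an event of probability $\mathfrak n$. Since $\mathbb Ee^{-\imath_a}\le1$, it follows that $\mathbb E\max_{\mathcal G}(\phi(a)-\imath_a)_+\le\Lambda^C\tau$. Moreover $\mathbb E\imath_b=\phi(b)$, so $\mathbb E(\imath_b-\phi(b))_+$ obeys the same bound. Hence there is $\Xi\ge0$ with $\mathbb E\Xi\le\Lambda^C\tau$ and
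$$(1-t)(B^\circ(b)-B^\circ(a))\le\imath_a-\imath_b+\Xi\qquad(a\in\mathcal G).$$

Let $b'\in\mathcal G$ be $B'(\epsilon)\wedge e^\Lambda$, rounded towards $b$. It is $\mathcal F_b$-measurable. The map $a\mapsto B^\circ(a)+a\epsilon$ is 1-Lipschitz and $B^\circ(e^\Lambda)\le1$, so $B^\circ(b')+b'\epsilon\le B(\epsilon)+2$. Therefore
$$(1-t)(G(\epsilon)-2)\le\Xi+\imath_{b'}-\imath_b-(1-t)(b'-b)\epsilon. \tag{14}$$

*Step 2: the event $b'\ge b$.* Here $\mathbb E[\imath_{b'}-\imath_b|\mathcal F_b]$ is the information in a Gaussian channel with input variance $\epsilon$. It is at most $(1-t)(b'-b)\epsilon$. So (14) gives (13) on this event.

*Step 3: the event $b'<b$.* Let $e_a=|u-\bar u_a|^2$. By Itô's formula, $\imath_a$ has drift $(1-t)e_a$, and its martingale part has bracket rate $2(1-t)e_a$. Use the exponential martingale with parameter $-1/\tau$ and a union bound. This gives $\Xi'\ge0$ with $\mathbb E\Xi'\le2\Lambda\tau$ such that
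$$\imath_b-\imath_a\ge(1-\tfrac1\tau)(1-t)\int_a^be_{a'}\,da'-\Xi'\qquad(a\in\mathcal G,\ a\le b).$$
With $x_a=(1-e_a/\epsilon)_+$, taken to be zero if $\epsilon=0$, (14) becomes
$$G(\epsilon)\le2+\frac{\Xi+\Xi'}{1-t}+\frac{b\epsilon}\tau+\int_{b'}^b\epsilon x_a\,da. \tag{15}$$

We have $0<b-b'\le G'(\epsilon)$. For every $x\in[0,1]$,
$$(b-b')\epsilon x\le\tfrac12G(\epsilon)+\Lambda^CA(\epsilon)x^2.$$
For $x\le\frac14$ this follows by expanding $G((1-2x)\epsilon)\ge0$ and using the bound on $B''$. For $x>\frac14$ it follows from $b\epsilon\le A(\epsilon)$. Since $b-b'\ge1\vee(b-a)$ for $a\in[b',b]$, the integral in (15) is at most
$$\tfrac12G(\epsilon)+\int_0^b\frac{T_a\,da}{1\vee(b-a)},\qquad T_a=\Lambda^CA(\epsilon)x_a^2\mathbf 1_{\epsilon_a\ge\delta}+b\epsilon\mathbf 1_{\epsilon_a<\delta}.$$

As $\epsilon_a$ is a supermartingale, the second term of $T_a$ has mean at most $b\delta\le1$. For the first term, let $y=|\mathbb E[\bar z_a|\mathcal F_b]|$. Then $\epsilon\le\mathbb E[e_a|\mathcal F_b]\le\epsilon_a(1+2y)$, so
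$$A(\epsilon)x_a^2\le A(\epsilon_a)(1+2y)\big(1\wedge(2y+2|\bar z_a|)\big)^2\le CA(\epsilon_a)(y^2+\bar z_a^2).$$
Also $\mathbb E[A(\epsilon)|\mathcal F_a]\le A(\epsilon_a)$. Hence $\mathbb E[A(\epsilon)x_a^2|\mathcal F_a]\le CA(\epsilon_a)\mathfrak d_a$ when $\epsilon_a\ge\delta$.

Lemma 3 now gives $\mathbb ET_a\le\Lambda^C(1+\mathbb EA(\epsilon_a)/\tau)$. Finally,
$$\int_0^b\Big(1+\frac b{1\vee a}\Big)\frac{da}{1\vee(b-a)}\le C\Lambda,$$
so (12) and (15) give (13). ∎

### E. Induction over the layers: proof of Theorem 1

Rescale so that all $\rho_k=1$. Constants may now depend on the model. Set
$$\ell=\log N,\qquad\tau=\ell\sqrt{m\wedge N}.$$
Both terms in (4) are $O(N)$, so we may take $N$ large. Choosing the constant in the hypothesis on $m$ last, we may assume that every quantity $\ell^C/\tau$ below is small. We call a quantity *tiny* if it is $O(N^{-a})$ for every $a$.

For centered jointly Gaussian $\xi,\xi'$ with variances in $[\frac14,4]$,
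$$\mathbb E(\varphi_k(\xi)-\varphi_k(\xi'))^2\le C\big(\mathbb E(\xi-\xi')^2\big)^c. \tag{16}$$
Indeed, replace $\varphi_k$ by its average over a window of length $t$. By (H2), the left side is at most $Ct^{1/K}+Ct^{-2}\mathbb E(\xi-\xi')^2$, and we optimize over $t$.

**Step 1: recursive form of (3).** By (8) and (16), $I_k(h,\cdot)$ is continuous. So $R_k$ is lower semicontinuous and the minimum in (3) exists. The function $I_k(h,\cdot)$ is also concave and nondecreasing. This follows from Lemma 2 by passing to the limit in the clipping and resampling described below. Define
$$\mathcal J_k(h)=\min\Big\{\sum_{i\le k}n_iR_i+\frac{h\epsilon_k}2\Big\},\qquad B_{k,h}=n_kI_k(h/n_k,\cdot),\qquad B_{L+1,h}(\epsilon)=\frac h2\big(1-(1-\epsilon)^r\big).$$
Concave duality gives $I_k(h,\epsilon_{k-1})=\min_{\epsilon_k}\{R_k+h\epsilon_k/2\}$ and $B(\epsilon)=\inf_{b\ge0}\{B^\circ(b)+b\epsilon\}$. Exchanging infima, we obtain $\mathcal J_0(h)=n_0I_0(h/n_0)$ and
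$$\mathcal J_k(h)=\inf_{b\ge0}\{\mathcal J_{k-1}(2b)+B_{k,h}^\circ(b)\},\qquad\mathcal I=\mathcal J_{L+1}(\lambda n/r!), \tag{17}$$
where the recursion defines $\mathcal J_{L+1}$.

In the last step only the slopes $b=B_{L+1,h}'(1-q)$, $0\le q\le1$, matter. For $r=3$ they give $2b/n=\lambda q^2/2$ and $B^\circ(b)/n=\frac\lambda{12}(1-q)^2(1+2q)$. For $L=1$ this is the formula of [1].

Clearly $\mathcal I\le N$. If $m=n_k$, choose $\epsilon_i=1$ for $i<k$, $\epsilon_k=N^{-C}$, and $\epsilon_i=C\epsilon_{i-1}^c$ for $i>k$. Then $R_k\le\frac12\log(1/\epsilon_k)$, and the other $R_i$ vanish, by (16) when $i>k$. Hence $\mathcal I\le C(m\wedge N)\ell\le\tau^2$.

**Step 2: a rounded network.** Obtain $\theta$ from $X^0$ by clipping its entries at $\pm\ell^C$ and rounding them to multiples of $e^{-\ell^2}$. Let $f_k(\varrho,\xi)$ be $\varphi_k(\varrho\xi)$ clipped at $\pm\ell^C$. Let
$$\omega=\ell^{C_1}/\tau,\qquad\mathcal R=(1+e^{-\ell^{3/2}}\mathbb Z)\cap[1-\omega,1+\omega].$$
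Put $x^0=\theta/\sqrt{n_0}$. Given $x^k$, let $\varrho_k$ be the point of $\mathcal R$ nearest to $|x^k|$. Let $u^k=x^k/|x^k|$, or any unit vector if $x^k=0$. Set
$$x^{k+1}=f_{k+1}(\varrho_k,W^{k+1}u^k)/\sqrt{n_{k+1}}.$$

The map $\varrho\mapsto\mathbb E\varphi_k(\varrho U)^2$ is Lipschitz near $1$, as one sees by differentiating the Gaussian density. By Hoeffding's inequality and induction, $\big||x^k|-1\big|\le\ell^C/\tau$ outside an event of tiny probability. For $C_1$ large, $|x^k-\varrho_ku^k|$ is then tiny outside that event. All moments of $|X^k|/\sqrt{n_k}$ are bounded, so (16) shows inductively that $\|X^k/\sqrt{n_k}-x^k\|_{L^2}$ is tiny. By (8) and Hölder's inequality, replacing $X$ by $\sqrt n\,x^L$ in (2) has a tiny effect on the information.

Let $x,x'$ be two values of $x^L$. The squared distance between their signals in (2) is $\frac{\lambda n}{r!}|x^{\otimes r}-x'^{\otimes r}|^2$ plus a nonnegative contribution from repeated indices. Since $|x_i|\le\ell^C/\sqrt n$, telescoping bounds that contribution by $\lambda\ell^C|x-x'|^2$.

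When $r$ is even we may change the sign of $x'$ so that $x\cdot x'\ge0$. Then $|x-x'|\le C|x^{\otimes r}-x'^{\otimes r}|$ for norms in $[\frac12,2]$. By (7), up to a factor $1+O(\ell^C/n)$ and a tiny error, we may therefore take the signal to be $\sqrt{\lambda n/r!}\,(\varrho_Lu^L)^{\otimes r}$.

The tensors $(\varrho u)^{\otimes r}$ are isometric to the functions $w\mapsto\varrho^rH_r(w\cdot u)$ in Gaussian $L^2$, where $H_r$ is the normalized Hermite polynomial. Clip $H_r$ at $\pm\ell^C$, again at a tiny cost. This defines $f_{L+1}$ and a layer $x^{L+1}$ of width $n_{L+1}=\infty$.

**Step 3: the inductive claim.** Information is now computed conditionally on the weights. We claim the following for every $k\le L+1$ and $a\ge1$. There are $C$ and a weight-dependent set $\Omega_k$, with $\mathbb EP(\Omega_k^c)$ tiny, such that for all $h\le N^a$,
$$\mathbb EJ(\sqrt hx^k)\le(1+\ell^C/\tau)\mathcal J_k(h)+\ell^C\tau, \tag{18}$$
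$$I^\tau(\Omega_k;\sqrt hx^k+Z)\ge\tau^2\wedge\mathcal J_k(h)-\ell^C\tau. \tag{19}$$
This implies Theorem 1. Indeed, take $k=L+1$, $h=\lambda n/r!$ and $E=\Omega_{L+1}$, and use $J\ge P(E)I_E$ and $\mathcal I\le\tau^2$. Since $\mathcal J_k$ is $\frac12$-Lipschitz, it suffices to treat integer $h$, for which we may use a union bound.

For $k=0$, (18) follows from (8). Moreover $j(\theta)=\sum_ij_1(\theta_i)$ is a sum of nonnegative i.i.d. terms.

If $h\le n_0$, then $j_1\le\ell^C$. If $h>n_0$, split the range of $\theta_1$ into at most $N^C$ intervals of length $\sqrt{n_0/h}$. On an interval of mass $\pi$ we have $j_1\le\frac12+\log(1/\pi)$. So $\mathbb P(j_1>\ell^2)$ is tiny, while $n_0j_1\le N^C$.

In both cases $n_0\mathbb E(j_1\wedge\ell^C)\ge\mathcal J_0(h)-1$. Chernoff's lower-tail bound gives $j\ge\tau^2\wedge\mathcal J_0(h)-\ell^C\tau$ outside a set of tiny mass. Then (9) gives (19).

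**Step 4: the inductive step.** Condition on the earlier weights. We first bring layer $k$ into the form (10).

*(i) Width.* Let $\tilde n=n_k\wedge\lceil N^{4a+8}\rceil$. If $\tilde n<n_k$, use only $\tilde n$ rows, normalized by $\sqrt{\tilde n}$. For $k=L+1$ these are auxiliary rows.

By Hoeffding's and Markov's inequalities, outside an event of tiny probability, this changes squared distances by at most $N^{-a}$, except on pairs of $P^{\otimes2}$-mass $\exp(-N^{a+2})$. Suppose $P(E)\ge e^{-\tau}$. Under $P(\cdot|E)$, the pair $(\theta,\theta')$ in (7) has density at most $\exp(2\tau+h\ell^C)$ with respect to $P^{\otimes2}$. This follows from convexity of $y\mapsto1/y$ and the identity $\int g_xg_{x'}/g_{x''}=e^{(x-x'')\cdot(x'-x'')}$ for unit Gaussian densities.

So $I_E$ changes by at most $1$. Sets with $P(E)<e^{-\tau}$ satisfy the bound in (19) automatically.

*(ii) Bounded densities.* A row output is $\sqrt{h/\tilde n}\,f_k+Z$. Its mean is at most $T=N^a$ in absolute value, so its density with respect to $\mathcal N(0,T^2)$ is at most $2T$. With probability $\eta=(\tilde nT)^{-2}$, replace the output by an independent $\mathcal N(0,T^2)$ sample. The density then lies in $[\eta,2T]$.

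This degrades the channel. The loss per row is at most the entropy of a Bernoulli$(\eta)$ variable plus $\eta\log(2T)$, so the total loss is at most $1$.

*(iii) Norms.* On the cell $\{\varrho_{k-1}=\varrho\}$ we now have rows as in Section III-B, with $u=u^{k-1}$ and some function $B_\varrho$. By (16), both $B_\varrho(\epsilon)$ and $B_{k,h}(\epsilon)$ are at most $Ch\epsilon^c$. So (10) holds with $\Lambda=\lceil C\ell\rceil$, and restricting (17) to $b\le e^\Lambda$ costs at most $1$. We claim
$$B_\varrho\le(1+\ell^C/\tau)B_{k,h}+C,\qquad B_{k,h}\le(1+\ell^C/\tau)B_\varrho+C. \tag{20}$$

Resampling and clipping cost $O(1)$, by (ii) and (8). So does the change of width, because for any width $n'\ge\tilde n$ the function equals $\frac h2\mathbb E\operatorname{Var}(f_k|V)+O(\ell^Ch^2/\tilde n)$.

It remains to compare $\varrho$ with $1$. For $k=L+1$ this only changes the SNR by the factor $\varrho^{2r}$. For $k\le L$ it replaces the input $(V,U)$ by $(\varrho V,\varrho U)$. The two input densities agree up to a factor $1+O(\omega\ell^2)$ on $[-\ell,\ell]^2$, whose complement has tiny mass. Now
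$$I(U;y|V)=\min_Q\mathbb E\,D\big(P_{y|V,U}\,\|\,Q(\cdot|V)\big).$$
The integrand is nonnegative. It is at most $\ell^Ch/\tilde n$ for the optimal $Q$ of either input law. This proves (20).

If $B_1\le(1+\gamma)B_2+C$, then $B_1^\circ((1+\gamma)b)\le(1+\gamma)B_2^\circ(b)+C$. So (20) lets us exchange $B_\varrho$ and $B_{k,h}$ in (17), at the cost of a factor $1+\ell^C/\tau$ and an additive constant. We apply the claim for $k-1$ with an exponent $a'$ such that $N^{a'}\ge10e^\Lambda$.

*Proof of (18).* Reveal $\varrho_{k-1}$, which costs at most $\ell^2$ nats, and apply Proposition 1 on each cell. The average over cells of $J(\sqrt{2b}\,u)$ is at most $(1+C\omega)J(\sqrt{2b}\,\varrho_{k-1}u)$. By (8) we may replace $\varrho_{k-1}u$ by $x^{k-1}$ in expectation. Then (18) for $k-1$ and (17) conclude.

*Proof of (19).* Remove from $\Omega_{k-1}$ the points where $|x^{k-1}-\varrho_{k-1}u|>e^{-\ell^{3/2}}$. By (7), on the intersection of $\Omega_{k-1}$ with a cell, (19) for $k-1$ holds with $u$ in place of $x^{k-1}$. Proposition 2 then bounds the $I^\tau$ of the rows on this intersection below by $\tau^2\wedge\mathcal J_k(h)-\ell^C\tau$.

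Apply Lemma 1 under the full prior $P$ and sum over the $O(e^{\ell^{3/2}})$ cells. A bound of the same form then holds for $\imath$, outside an event of tiny probability. Since $\imath\ge-2\tilde n\Lambda$, Markov's inequality transfers it, with a loss of $1$, to $\mathbb E[\imath|\theta,W]$ on a set $\Omega_k$ with $\mathbb EP(\Omega_k^c)$ tiny.

This conditional expectation is a relative entropy, so undoing (ii) only increases it. Now (9) and (i) give (19), where we take $\Omega_k=\emptyset$ on the exceptional event of (i). ∎

## IV. Derivation of the MMSE bounds

*Proof of Theorem 2.* The mutual information is concave in $\lambda$, with derivative $\frac n{2\,r!}\mathrm{MMSE}(\lambda)$. This derivative lies between the difference quotients on $[\lambda,(1+\eta)\lambda]$ and on $[(1-\eta)\lambda,\lambda]$. Theorem 1 replaces these by the difference quotients of $\mathcal I$, with the stated error. By (3), $\frac n{2\,r!}\mathcal E(\lambda')$ is a supergradient of $\mathcal I$ at each $\lambda'$. Apply this at $\lambda'=(1\pm\eta)\lambda$. ∎

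## V. Degenerate width ratios

*Proof of Corollary 1.* Here $N=O(m)$, so by Theorem 1 it suffices to study $\mathcal I/m$. For the upper bound, use any point $(\epsilon_k)$ at which the limiting potential is finite. At such a point $R_k=0$ whenever $\alpha_k=\infty$. For the lower bound, take a convergent subsequence of minimizers and use that each $R_k$ is nonnegative and lower semicontinuous.

By concavity in $h$, $R_0=0$ exactly when $\epsilon_0\ge\operatorname{Var}S$. Likewise $R_1=0$ exactly when $\epsilon_1\ge\rho_1-\kappa_1(\rho_0-\epsilon_0)$. In each case the smallest admissible value is optimal. This gives (6) and, with the duality in (17), also (5). ∎

## Appendix A. One row: proof of Lemma 2

Let $\epsilon>0$, $q=1-\epsilon$, $B_1=B(\epsilon)/n$ and $g\sim\mathcal N(0,q)$. We suppress $y$, and $\int$ integrates over it. Put
$$Q(g)=\mathbb E_U\,p(g+\sqrt\epsilon U),\qquad\Delta(g)=\mathbb E_U|p(g+\sqrt\epsilon U)-Q(g)|\le2Q(g).$$
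Pinsker's inequality for the law of $U$ given $(y,g)$, and differentiation of the Gaussian kernel, give
$$\mathbb E\!\int\Delta^2/Q\le2B_1,\qquad\epsilon^{i/2}|Q^{(i)}|\le\Lambda^2\Delta+\mathfrak n\quad(i=1,2). \tag{21}$$

If $g$ is run as a Brownian motion in $q$, then $Q$ and $Q'$ are martingales. Applying Itô's formula to $Q\log Q$ and then to $Q'^2/Q$ gives, as in [3],
$$B'=\frac n2\mathbb E\!\int Q'^2/Q,\qquad B''=-\frac n2\mathbb E\!\int Q\,\big((\log Q)''\big)^2.$$
Together with (21), this proves the assertions on $B$. Continuity at $0$ follows from continuity of translations in $L^1_{\rm loc}$.

Now take $g=w\cdot\bar u$, $\xi=w\cdot u$ and $\xi'=w\cdot u'$. With $\mathcal D=\mathbb E_wD(p(\xi)\|Q(g))$, we have
$$I(\theta;y|w)=\langle\mathcal D\rangle-\mathbb E_wD\big(\langle p(\xi)\rangle\,\|\,Q(g)\big). \tag{22}$$

*A crude bound.* Let $\mathsf h(x)=\mathbb E\int(\sqrt{p(\xi_1)}-\sqrt{p(\xi_2)})^2$ for standard Gaussians of correlation $1-x$. The Hermite expansion gives $\mathsf h(x)=\sum_ic_i(1-(1-x)^i)$ with $c_i\ge0$. Hence $\mathsf h(x)\le C(1+x/\epsilon)\mathsf h(\epsilon)$. The Hellinger triangle inequality through $Q$ gives $\mathsf h(\epsilon)\le4B_1$.

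By (10), relative entropy is at most $C\Lambda$ times squared Hellinger distance. Convexity in $Q$ therefore gives
$$\mathcal D\le C\Lambda\,\mathsf h(\epsilon(1+\bar z))\le C\Lambda(2+\bar z)B_1. \tag{23}$$
This proves the lemma if $\epsilon<\delta$ or $\mathfrak d\ge\Lambda^{-9}$. Assume that neither holds.

*A good set.* Take an optimal regular set and remove the points with $|\bar z|>\Lambda^{-4}$. Apart from mass $e^{-\Lambda^2}$, the remaining pairs satisfy
$$(u-\bar u)\cdot(u'-\bar u)=\epsilon(\bar z+\bar z'-z)\le3\Lambda^{-4}\epsilon.$$
So the mean of $u-\bar u$ over a subset of mass $\pi$ has squared norm at most $3\Lambda^{-4}\epsilon+4e^{-\Lambda^2}/\pi^2$. Each of the two subsets $\{\pm\bar u\cdot(u-\bar u)>2\Lambda^{-2}\sqrt{q\epsilon}\}$ therefore has mass $\mathfrak n$, and we remove both.

The resulting set $\Omega'$ has complement of mass at most $\Lambda^8\mathfrak d+\mathfrak n\le\frac12$. Since $\bar u\cdot(u-\bar u)=-\epsilon\bar z$, we have $|\bar z|\sqrt\epsilon\le2\Lambda^{-2}\sqrt q$ on $\Omega'$.

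*Taylor expansion.* The variances of $(g,\xi,\xi')$ are $(q,1,1)$. The three covariances are $q-\epsilon\bar z$, $q-\epsilon\bar z'$ and $q-\epsilon z$. Regard $\mathcal D$ and
$$\mathcal X=\mathbb E_w\!\int p(\xi)p(\xi')/Q(g)-1$$
as functions of $\mathbf z=(\bar z,\bar z',z)$. Then $\mathcal D(0)=B_1$ and $\mathcal X(0)=0$.

Take points of $\Omega'$, with $|z|\le\Lambda^{-4}$ in the case of $\mathcal X$. We claim that the first and second derivatives on the segment from $0$ to $\mathbf z$ are at most $\Lambda^CB_1+\mathfrak n$. By mollification we may assume that $p$ is smooth. Differentiating a Gaussian expectation in a covariance differentiates the integrand once in each of the two variables. So the derivatives have the form
$$\pm\epsilon^{(i+i'+k)/2}\,\mathbb E\!\int p^{(i)}(\xi)\,p^{(i')}(\xi')\,(1/Q)^{(k)}(g)\qquad\text{or}\qquad\pm\epsilon^{i}\,\mathbb E\!\int p^{(i)}(\xi)(\log Q)^{(i)}(g),$$
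and at least two factors are differentiated.

Condition on $g$, with $|g|\le\Lambda\sqrt q$. Then $(\xi-g,\xi'-g)/\sqrt\epsilon$ has mean $O(1/\Lambda)$ and covariance $\mathrm{Id}+O(\Lambda^{-4})$. On $[-\Lambda,\Lambda]^2$, its density and the derivatives of this density up to order four are at most $\Lambda^C$ times the standard Gaussian density. The excluded regions contribute $\mathfrak n$.

Replace each differentiated $p$ by $p-Q(g)$ and integrate by parts. By (21), each differentiated factor gains $\Lambda^C\Delta/Q$. The result is at most $\Lambda^C\mathbb E\int\Delta^2/Q+\mathfrak n$, which proves the claim.

*Conclusion.* Since $\langle\mathbf z\rangle=0$, Cauchy–Schwarz shows that, conditionally on $\Omega'$, both the mean and the second moment of $\mathbf z$ are at most $\Lambda^C\mathfrak d+\mathfrak n$. Hence $|\langle\mathcal D\rangle_{\Omega'}-B_1|$ and $\langle\mathcal X\rangle_{\Omega'}$ are at most $\Lambda^C\mathfrak dB_1+\mathfrak n$. By (23), so is $\langle\mathcal D\mathbf 1_{\Omega\setminus\Omega'}\rangle$.

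By convexity and $D\le\chi^2$, the last term of (22) lies between $0$ and $\langle\mathcal X\rangle_{\Omega'}+\langle\mathcal D\mathbf 1_{\Omega\setminus\Omega'}\rangle$. ∎

## Appendix B. Concentration of distances: proof of Lemma 3

Observe the path $Y_s=sF+{}$Brownian motion. Let $\mu_s$ be the posterior. Let $\bar F_s$ and $\Sigma_s$ be the posterior mean and covariance of $F$, and put $\tilde F=F-\bar F_s$. Set $\bar F_s=0$ for $s<0$. Martingale orthogonality gives, for any shift $a$ and any $t>0$,
$$\int_0^\tau\mathbb E|\bar F_{s+a}-\bar F_{s+a-t}|^2ds\le2\Lambda t. \tag{24}$$
If $v$ is known at time $s-t\ge0$, then $v\cdot(Y_s-Y_{s-t})/t$ estimates $v\cdot F$ with an $\mathcal N(0,|v|^2/t)$ error. In particular, $\mathbb E\,v^{\mathsf T}\Sigma_sv\le\mathbb E|v|^2/t$.

*Step 1: variance of $\Gamma$.* The posterior variance of $\Gamma$ is
$$\mathcal V_s=\|\Sigma_s\|_{\rm F}^2+2\bar F_s^{\mathsf T}\Sigma_s\bar F_s.$$
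The mean of the first term is the derivative of $\mathbb E|\bar F_s|^2$. For the second term, write
$$\bar F_s=(\bar F_s-\bar F_{s-1})+\sum_{i\ge0}(\bar F_{s-2^i}-\bar F_{s-2^{i+1}}).$$
There are $O(\Lambda)$ nonzero terms. Use $\|\Sigma_s\|\le2\Lambda$ for the first, and the estimation bound with $t=2^i$ for the others. By Cauchy–Schwarz and (24), $\int_0^\tau\mathbb E\mathcal V_s\,ds\le C\Lambda^3$.

*Step 2: distant pairs.* Let $\eta=\Lambda^{-5}$ and $t=\Lambda^{14}$. Call a time $s\ge t$ *good* if:

- $\mathcal V_s\le\eta^2$ and $|\bar F_s-\bar F_{s-t}|\le1/\Lambda$;
- $\bar F_{s-t}\cdot F$ is within $\eta$ of its estimate, outside a set of $\mu_s$-mass $e^{-\Lambda^2}$.

By Step 1, (24) and Markov's inequality, the other times in $[0,\tau]$ have expected measure at most $\Lambda^C$.

At a good time, the set $\mathcal T=\{|\bar F_s\cdot\tilde F|\le1\}$ has mass $1-\mathfrak n$. We have $\Gamma-\langle\Gamma\rangle=F\cdot\tilde F'+\bar F_s\cdot\tilde F$. By Chebyshev's inequality, each $\theta\in\mathcal T$ has $|\Gamma-\langle\Gamma\rangle|\le2$ for two thirds of the $\theta'$. Any two points of $\mathcal T$ share such a $\theta'$.

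Put $\epsilon_*=(1+\delta)e^{-\langle\Gamma\rangle}\ge\delta$, so that $d+\delta=\epsilon_*e^{\langle\Gamma\rangle-\Gamma}$. The triangle inequality for $\sqrt d$ gives $d\le C\epsilon_*$ on $\mathcal T^2$. Therefore
$$\langle(d+\delta-\epsilon_*)^2\rangle\le\epsilon_*^2(C\mathcal V_s+\mathfrak n).$$
If $\epsilon\ge\delta$, it follows that $|\epsilon+\delta-\epsilon_*|\le C\eta\epsilon$ and $\langle z^2\rangle\le C\mathcal V_s+\mathfrak n$.

*Step 3: close pairs.* Condition on the path up to time $s$. Let $\mathcal S$ be the set of $\theta$ with $\mu_s(\theta':|\tilde F\cdot\tilde F'|>\eta)>e^{-\Lambda^2}$. By sampling $\tilde F'$, we find $\lceil e^{2\Lambda^2}\rceil$ vectors $v_i$ with $|v_i|^2\le8\Lambda$ such that $\max_i|v_i\cdot\tilde F|>\eta$ on $\mathcal S$, apart from mass $\mathfrak n$.

The path on $[s,s+t]$ estimates all the $v_i\cdot\tilde F$ within $\eta/3$, except with probability $\mathfrak n$. Let $\hat v$ be the first $v_i$ whose estimate exceeds $2\eta/3$ in absolute value, multiplied by the sign of that estimate. Put $\hat v=0$ if there is none. Then $\pi=\mathbb P(\hat v\ne0)\ge\mu_s(\mathcal S)-\mathfrak n$, and
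$$\tfrac\eta3\pi-\mathfrak n\le\mathbb E\,\hat v\cdot\tilde F=\mathbb E\,\hat v\cdot(\bar F_{s+t}-\bar F_s)\le\big(8\Lambda\pi\,\mathbb E|\bar F_{s+t}-\bar F_s|^2\big)^{1/2}.$$
By (24), $\int_0^\tau\mathbb E\mu_s(\mathcal S)\,ds\le\Lambda^C$.

On $\Omega'=\{|\bar F_s\cdot\tilde F|\le\eta\}\setminus\mathcal S$, all pairs except mass $e^{-\Lambda^2}$ have $|\Gamma-\langle\Gamma\rangle|\le3\eta$. At a good time with $\epsilon\ge\delta$, this gives $|z|\le C\eta$, so $\Omega'$ is regular. Its complement has mass at most $\mu_s(\mathcal S)+\mathcal V_s/\eta^2$. Altogether, for every prior,
$$\mathbb E\int_0^\tau\mathfrak d_s\,ds\le\Lambda^C.$$

*Step 4: weights.* The posterior is a Markov process. So the $i$-th moment of $\int\mathfrak d_s\,ds$ over any block of length $\tau$ is at most $i!\,\Lambda^{Ci}$ (Khasminskii's argument). This integral is thus at most $\Lambda^{C+2}$, except with probability $\mathfrak n$.

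The process $A_s=A(\epsilon_s)$ is a supermartingale with values in $[0,e^{3\Lambda}]$. The maximal inequality gives $\mathbb E\sup_{s\ge s_0}A_s\le2\Lambda^2\mathbb EA_{s_0}+\mathfrak n$. Hence, for $i\ge1$,
$$\mathbb E\int_{i\tau}^{(i+1)\tau}A_s\mathfrak d_s\,ds\le\Lambda^C\mathbb EA_{i\tau}+\mathfrak n\le\frac{\Lambda^C}\tau\int_{(i-1)\tau}^{i\tau}\mathbb EA_s\,ds+\mathfrak n.$$
The density of $s$ varies by at most a factor $e^2$ over two adjacent blocks, and the first block has probability $\mathfrak n$. Summing over $i$ proves the lemma. ∎

## Appendix C. Lower tail of the information density: proof of Lemma 1

A Poisson count is a total-variation limit of binomial counts, so we may assume finitely many pieces. Split each Gaussian channel into independent copies whose signals are at mutual distance at most $1$.

Given $\theta$, let
$$\mathcal L_i(\theta')=\log\frac{p_i(Y_i|\theta)}{p_i(Y_i|\theta')},\qquad\mathsf h_i(\theta')=1-\mathbb Ee^{-\mathcal L_i/2}.$$
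Write $\mathcal L=\sum_i\mathcal L_i$ and $\mathsf h=\sum_i\mathsf h_i$. We have $\mathbb E\exp(\mathcal L_i^2/(C\Lambda^2))\le1+\mathsf h_i$. For bounded pieces this follows from $2\mathsf h_i=\mathbb E(1-e^{-\mathcal L_i/2})^2$. For Gaussian pieces it follows from $\mathcal L_i\sim\mathcal N(v/2,v)$ with $v\le1$.

We apply the Donsker–Varadhan formula as in [18]. It gives variables $\chi_1,\chi_2$ with $\mathbb E[e^{\chi_i}|\theta]\le1$ such that, for all laws $\nu$ on $\Omega$,
$$\nu(\mathsf h)\le\tfrac12\nu(\mathcal L)+D(\nu\|P)+\chi_1,\qquad\sum_i\nu(\mathcal L_i^2)\le C\Lambda^2\big(\nu(\mathsf h)+D(\nu\|P)+\chi_2\big). \tag{25}$$
Also $\nu(\mathcal L)+D(\nu\|P)=\imath+D(\nu\|\mu)$.

Let $T=\tau^2+\Lambda^2$. Let $\imath^*\ge\imath$ be the minimum of $\nu(\mathcal L)+D(\nu\|P)$ over the laws with $D(\nu\|P)\le T$ and $\nu(\mathsf h)\le2T$. This class depends only on $\theta$.

Take for $\nu$ the posterior conditioned on $\{\theta':\log(\mu(\theta')/P(\theta'))\le\imath\}$. Since $\theta$ is itself a posterior sample, this set has posterior mass at least $e^{-\Lambda^2}$, except with probability $e^{-\Lambda^2}$. In that case $D(\nu\|\mu)\le\Lambda^2$ and $D(\nu\|P)\le\imath+\Lambda^2$. If also $\imath\le\tau^2$ and $\chi_1\le\Lambda^2$, then (25) puts $\nu$ in the class. So, except with probability $\mathfrak n$,
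$$\imath\ge\tau^2\wedge(\imath^*-\Lambda^2).$$

We now use [19, Thm. 2]. Let $f$ be a function of independent variables, and let $f_i'$ be its value after resampling the $i$-th one. Put $V^+=\sum_i\mathbb E'(f-f_i')_+^2$. The theorem states that, for $q\ge2$,
$$\|(f-\mathbb Ef)_+\|_q\le C\sqrt{q\|V^+\|_{q/2}}.$$
Apply it to $f=-\imath^*$ given $\theta$, when the class is nonempty. Evaluating at the minimizing $\nu$ and using (25), we get $V^+\le C\Lambda^2(T+\chi_2^+)$. With $q=\Lambda^2$ this yields $\imath^*\ge j(\theta)-\Lambda^C\tau$, except with probability $\mathfrak n$.

Finally, by (9) and the definition of $I^\tau$, the set $\{\theta\in\Theta:j(\theta)<I^\tau(\Theta;Y)-\Lambda^2\tau\}$ has mass at most $e^{-\Lambda^2}$. ∎

## Appendix D. Proof of Theorem 3

*(a)* Normalize $\rho_k=1$ and put $q_k=1-\epsilon_k$. The second $h$-derivatives of $I_k$ are bounded by fourth moments, and centering gives $\kappa_k(q)\le q$. Hence $R_0\ge cq_0^2$ and $R_k\ge c(q_k-q_{k-1})_+^2$. It follows that
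$$\mathcal I/n=\min_q\Big\{\mathcal A(q)+\frac\lambda{2\,r!}(1-q^r)\Big\},$$
where $\mathcal A$ is lower semicontinuous and finite on $[0,1)$, with $\mathcal A(0)=0$ and $\mathcal A(q)\ge cq^2$.

Since $r\ge3$, the number $\lambda_c=\min_{q>0}2\,r!\,\mathcal A(q)/q^r$ is positive and attained at some $q_c>0$. Both $0$ and $q_c$ are minimizers at $\lambda_c$. So the second difference of $\mathcal I$ at $\lambda_c$ with step $\eta$ is at most $-cn\eta$.

Write $Y=\sqrt\lambda\,x+Z$, and let $\bar x,\Sigma$ be the posterior mean and covariance of $x$. Near $\lambda_c$, Bayes' rule and Gaussian integration by parts give
$$-2\,\partial_\lambda^2I(X;Y|W)=\mathbb E\|\Sigma\|_{\rm F}^2\le\mathbb E\,x^{\mathsf T}\Sigma x=\lambda^{-1/2}\,\mathbb E[(Z\cdot x)(x\cdot\bar x)]\le Cn^{3/2}.$$
The second difference of the mutual information is therefore at least $-Cn^{3/2}\eta^2$. Take $\eta=c'n^{-1/2}$ with $c'$ small. The error is then at least $c\sqrt n$ at one of the points $\lambda_c$, $\lambda_c\pm\eta$.

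*(b)* Here $m=n_0$ and $R_0\ge\frac12\log(1/\epsilon_0)-\frac12$. Given $V$, let $\pi(V)$ be the probability that the argument of $\varphi_1$ is positive. Conditionally on this event, the density of the argument is at most $C/(\sqrt\epsilon\,\pi(V))$. Since $\mathbb E\pi(V)=\frac12$, bounding differential entropies gives $I_1(h,\epsilon)\ge\frac14\log(h\epsilon)-C$. The last term of (3) is at least $c\lambda n\epsilon_1$. Taking $h=2c\lambda$ in $R_1$ gives
$$\mathcal I\ge\tfrac m2\log\lambda-Cm.$$

For the mutual information, reveal the support of $X$, at a cost of at most $n\log2$. Its size $\mathsf k$ is Binomial$(2m,\frac12)$. Given the support and $W$, the vector $X$ lies in a known subspace of dimension at most $m\wedge\mathsf k$. Reveal its orthonormal coordinates in that subspace to precision $\lambda^{-1/2}$. Since $\mathbb E|X|^2\le Cm$, this costs at most $\frac12\mathbb E(m\wedge\mathsf k)\log\lambda+Cm$ nats.

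The information remaining in $Y$ is at most half the conditional variance of its signal, which is $O(m)$. The claim follows from $\mathbb E(m\wedge\mathsf k)\le m-c\sqrt m$. ∎

## References

[1] C. Luneau and N. Macris, "Tensor estimation with structured priors," arXiv:2006.14989.

[2] B. Aubin, B. Loureiro, A. Maillard, F. Krzakala and L. Zdeborová, "The spiked matrix model with generative priors," arXiv:1905.12385.

[3] J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborová, "Optimal errors and phase transitions in high-dimensional generalized linear models," arXiv:1708.03395.

[4] M. Gabrié et al., "Entropy and mutual information in models of deep neural networks," arXiv:1805.09785.

[5] H.-B. Chen and J. Xia, "Free energy of multi-layer generalized linear models," arXiv:2108.12615.

[6] T. Lesieur, L. Miolane, M. Lelarge, F. Krzakala and L. Zdeborová, "Statistical and computational phase transitions in spiked tensor estimation," arXiv:1701.08010.

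[7] J. Barbier and N. Macris, "The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference," arXiv:1705.02780.

[8] H.-B. Chen, J.-C. Mourrat and J. Xia, "Statistical inference of finite-rank tensors," arXiv:2104.05360.

[9] R. Rossetti and G. Reeves, "Statistical limits for finite-rank tensor estimation," arXiv:2506.06749.

[10] F. Camilli, P. Contucci and E. Mingione, "Interpolation is all you need: mean-field spin-glasses beyond convexity," arXiv:2612.24240.

[11] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact," *IEEE Trans. Inf. Theory*, 2019.

[12] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, 2008.

[13] A. El Alaoui and A. Montanari, "An information-theoretic view of stochastic localization," *IEEE Trans. Inf. Theory*, 2022.

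[14] D. Panchenko, *The Sherrington–Kirkpatrick Model*, Springer, 2013.

[15] J.-C. Mourrat, "Hamilton–Jacobi equations for mean-field disordered systems," *Ann. H. Lebesgue*, 2021.

[16] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[17] G. Aishwarya and D. Li, "The Kneser–Poulsen phenomena for entropy," arXiv:2409.03664.

[18] T. Zhang, "From ε-entropy to KL-entropy: analysis of minimum information complexity density estimation," *Ann. Statist.*, 2006.

[19] S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, "Moment inequalities for functions of independent random variables," *Ann. Probab.*, 2005.
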